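# McMullen's bound is not asymptotically attained by tropical polytopes of even dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tropical cone defined by $n$ inequalities in dimension $d$ has at most $U(n+d,d-1)$ extreme rays, where $U$ is McMullen's bound for classical polytopes. For fixed $d$, the order of growth in $n$ is known to be attained. We show that the leading coefficient is not attained for any odd $d\ge5$. The ratio of the tropical leading coefficient to the classical one lies between $e^{-d/2}$ and $O(\exp(-cd^{1/3}))$. The proof rests on a structure theorem: at almost every vertex, the tight inequalities fall into pairs, and choosing one inequality from each pair defines a cubical face.

## Introduction

A tropical polyhedral cone is the solution set of finitely many inequalities between max-plus linear forms. The double description method of Allamigeon, Gaubert and Goubault [AGG10] computes its extreme rays. The cost of the method is governed by the largest number $N(n,d)$ of extreme rays of a cone of $\mathbb R_{\max}^d$ defined by $n$ inequalities.

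Allamigeon, Gaubert and Katz [AGK11] proved that $N(n,d)\le U(n+d,d-1)$, where $U(m,D)$ is the maximal number of vertices of a classical $D$-polytope with $m$ facets [McM70]. They also proved that the ratio of the two sides tends to one when $n$ is fixed and $d\to\infty$. In [AGG10], the bound was expected not to be tight when $d$ is fixed and $n\to\infty$, and finding the optimal bound was left open.

Joswig and Loho [JL20] later observed that the order $n^{\lfloor (d-1)/2\rfloor}$ is attained, already by monomial cones, in which all inequalities have the same single variable on the left. The question therefore concerns the quantity
$$\kappa_d:=\limsup_{n\to\infty}\frac{N(n,d)}{U(n+d,d-1)}\le 1 .$$
For monomial cones with $d=5$, a gap follows from the work of Agnarsson, Felsner and Trotter on graphs of order dimension four [AFT99]. We know of no earlier bound $\kappa_d<1$ for general cones.

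*Contributions.* We prove (Th. 11) that for every odd $d\geq5$,
$$\kappa_d<1\qquad\text{and}\qquad e^{-d/2}\le\kappa_d\le C\exp(-c\,d^{1/3}),$$
where $c,C>0$ are absolute constants. Odd $d$ corresponds to tropical polytopes of even dimension. In these dimensions, tropical polytopes with many inequalities have only a superpolynomially small fraction of the vertices that classical polytopes can have.

The two main ingredients are a description of almost all vertices (Th. 6) and an exponential bound on the number of sets of inequalities that pin a point along a rooted tree (Prop. 8). We do not determine $N(n,d)$ exactly, and the proof does not cover even $d$.

Several tools are classical. The perturbation and the lift follow [AGK11] (see also [ABGJ15]). Descending sets come from [McM70, Sei95], and random sampling from [CS89]. Lemma 3 is a variant of the uniqueness of degree vectors in [Pos09]. The partition of Sect. 3.1 is an elementary case of semialgebraic regularity [FGLNP12].

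## 1. Definitions: generic cones and their lifts

Throughout, $d=2k+1$ with $k\ge2$, so that $U(n+d,d-1)\sim\binom nk$. Inequalities are called *rows* and variables *columns*.

A cone is generated by its extreme rays [GK07]. We use the following criterion from [AGG10]. Given a finite vector of the cone, draw for each tight row a hyperedge from the columns attaining its right-hand side to those attaining its left-hand side. The vector is extreme if and only if some column is reachable from all others.

A system is *generic* if every row $r$ has the form
$$\max_{j\in r^-}(a_{rj}+x_j)\le\max_{j\in r^+}(a_{rj}+x_j),$$
where $r^-$ and $r^+$ partition the columns, and the reals $a_{rj}$ are linearly independent over $\mathbb Q$. The columns of $r^-$ and $r^+$ are *negative* and *positive* for $r$. The *maximizers* of $r$ at $x$ are the columns $j$ whose *term* $a_{rj}+x_j$ is largest.

At a finite point, the graph joining rows to their maximizers has no cycle, since a cycle would give a linear relation between the coefficients. We put $f_{uv}(r):=a_{ru}-a_{rv}$. Thus the terms $u$ and $v$ of $r$ are equal when $x_v-x_u=f_{uv}(r)$.

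**Lemma 1.** *The maximum $N(n,d)$ is attained by a generic system.*

*Proof.* A variable occurring on both sides of a row may be deleted from the side where its coefficient is smaller (from the left if they are equal). Now lower the left coefficients slightly, raise the right ones slightly, and put each missing variable on the right with a very negative coefficient. This yields generic cones $\mathcal C_m\supset\mathcal C$ such that every limit of points of the $\mathcal C_m$ lies in $\mathcal C$.

An extreme vector $g$ of $\mathcal C$ is the maximum of $d$ vectors on extreme rays of $\mathcal C_m$. Along a subsequence these converge in $\mathcal C$, and one of the limits is $g$. So every extreme ray of $\mathcal C$ is a limit of extreme rays of $\mathcal C_m$, and $\mathcal C_m$ has at least as many of them for some large $m$. ∎

From now on, $\mathcal C$ is defined by a generic system. Let $\mathbb K$ be the real closed field of Hahn series in a large parameter $\tau$, and let the *valuation* of a series be its leading exponent. The *lift* of $\mathcal C$ is the polytope
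$$\mathcal P=\Big\{X\in\mathbb K_{\ge0}^d\ \Big|\ \sum_jX_j=1,\quad \sum_{j\in r^-}\tau^{a_{rj}}X_j\le d\sum_{j\in r^+}\tau^{a_{rj}}X_j\ \text{ for all }r\Big\}.$$
The usual facts about polytopes hold over $\mathbb K$, by Tarski's principle. No minor of the coefficient matrix vanishes, so $\mathcal P$, which we may assume nonempty, is simple of dimension $2k$. We write $x$ for the valuation of $X$, and $F_B$ for the face on which a set $B$ of rows is tight. A vertex is *positive* if all its coordinates are.

**Lemma 2.** *Every extreme ray of $\mathcal C$ contains the valuation of a vertex of $\mathcal P$. At a positive vertex, each tight row $r$ has exactly two maximizers: a negative one $p(r)$, its tail, and a positive one $h(r)$, its head. The arcs $p(r)\to h(r)$ form a spanning tree on the columns. Every other row has a single maximizer, which is positive. If $x$ is extreme, the heads are distinct.*

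*Proof.* Valuations of points of $\mathcal P$ lie in $\mathcal C$. If $g\in\mathcal C$, then $(\tau^{g_j})_j$ is a nonnegative combination of vertices, so $g$ is a tropical combination of their valuations. This gives the first claim.

Each of the $d-1$ tight rows has maximizers of both signs, and acyclicity leaves no room for further ties. By the criterion above, extremality forces the tree to be directed away from a root, so its heads are distinct. ∎

We call a positive vertex *extreme* if its heads are distinct.

Fix a generic linear objective. The *descending set* $D(X)$ of a vertex consists of the facets through $X$ such that the objective decreases along the edge leaving that facet. Let $D'(X)$ consist of the other facets through $X$. Then $X$ is the minimum of the face defined by $D(X)$, and the maximum of the face defined by $D'(X)$. So both $D$ and $D'$ are injective.

We consider a sequence of systems with $d$ fixed and $n\to\infty$. A family of vertices, or of $k$-sets of rows, is *negligible* if it has $o(n^k)$ members. *Almost all* means all but a negligible family. There are $O(n^{k-1})$ vertices with $|D(X)|\neq k$. There are also $O(n^{k-1})$ non-positive vertices, since these lie in $d$ polytopes of dimension $2k-1$. Hence $\mathcal P$ has at most $(1+o(1))\binom nk$ vertices, and it suffices to count the extreme ones.

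A row with exactly three maximizers defines a *triple* of columns. By acyclicity, the triples at a given point form a forest on the set of all columns.

**Lemma 3.** *Suppose that every row of a set $B$ has exactly three maximizers at $y$ and at $y'$, giving forests $F$ and $F'$. Suppose that a set $\Sigma$ contains exactly one column from each component of $F$, and one from each component of $F'$. If every column of $\Sigma$ has components of the same size in $F$ and $F'$, then $F=F'$.*

*Proof.* Let $Z$ be a superlevel set of $y'-y$, and let $i=|Z\cap\Sigma|$. Let $e$ rows have a maximizer in $Z$ at $y$. All the maximizers of these rows at $y'$ lie in $Z$.

Root $F$ at $\Sigma$. Each column of $Z\setminus\Sigma$ is one of the two children of such a row, so $2e\ge|Z|-i$. In $F'$, these rows merge $Z$ into $|Z|-2e$ classes, and this number is at least $i$. So equality holds in both estimates.

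It follows that $Z$ contains the $F$-components of $Z\cap\Sigma$ and is contained in their $F'$-components. Comparing sizes, $Z$ equals both unions, and it contains the same rows in both forests. As $Z$ was arbitrary, $y'-y$ takes a single value on the two triples of any given row. These two triples therefore coincide. ∎

## 2. Motivations from products of staircases

Consider the inequalities
$$x_d\le\max(x_{2j-1}+u,\ x_{2j}-u),\qquad 1\le j\le k,\quad 1\le u\le\lfloor n/k\rfloor .$$
For all integers $1\le u_j<\lfloor n/k\rfloor$, the point with $x_d=0$, $x_{2j-1}=-u_j-1$ and $x_{2j}=u_j$ is extreme. This well-known construction gives
$$\kappa_d\ge k!/k^k\ge e^{-d/2}.\tag{1}$$

At each of these points, the tight rows come in pairs of consecutive steps of a staircase. One row from each pair determines the point up to a choice of sides. The bound $\binom nk$ is missed because these $k$ rows must come from different staircases.

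We shall see that the pairing is a general phenomenon. The difficulty is that in a general cone the staircases may hang from one another, and may be assigned to different columns at different vertices.

## 3. Characterizing almost all vertices from their tight rows

In this section, implied constants may depend on $d$.

### 3.1. Preliminaries on regular sets

Fix an integer $M$. For each pair of columns $u\ne v$, sort the rows by $f_{uv}$ and cut them into $M$ blocks of nearly equal size. Two rows are in the same *class* if they have the same positive columns and lie in the same block for all $u,v$.

A $k$-set $S$ of rows is *$M$-regular* if two conditions hold.

- No member of $S$ is the largest or smallest of its class for any $f_{uv}$.
- For all distinct $s_1,\dots,s_e\in S$ and distinct columns $j_1,\dots,j_e$, with $e\geq2$ and $j_{e+1}=j_1$, the sum $\sum_i f_{j_ij_{i+1}}(r_i)$ keeps a constant nonzero sign when each $r_i$ ranges over the class of $s_i$.

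In the grid of $M^e$ products of blocks, each diagonal contains at most one box where such a sum fails to keep a nonzero sign. So only $O(n^k/M)+O_M(n^{k-1})$ sets are not $M$-regular. We call $S$ *regular* if it is $M$-regular for some $M$. Almost all $k$-sets are regular.

**Lemma 4.** *Let $S$ be regular, and suppose that $F_S$ has a positive vertex. There is a point $\hat x(S)$, unique up to an additive constant, at which each $s\in S$ has exactly three maximizers. One of them is negative and two are positive. At every positive vertex of $F_S$, the tail of $s$ is the negative one, and every row of the class of $s$ attains its maximum at one of the two positive ones.*

*Proof.* Fix such a vertex, and let $s\in S$ have tail $p$ and head $h$. Choose $s^-$ in its class with $f_{hp}(s^-)<f_{hp}(s)$. The term $h$ of $s^-$ is smaller than its term $p$, so $s^-$ has a positive maximizer $g\ne h$.

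Each column of $\{p,h,g\}$ is a maximizer of $s$ or of $s^-$. Hence, for any two columns $u,v$ of this triple, $x_v-x_u$ lies between two values of $f_{uv}$ on the class. A cycle of triples would then contradict regularity. So the $k$ triples form a spanning tree. Let $\hat x$ be the point at which the three terms of each triple are equal.

Let $v$ be a column outside the triple of $s$, and let $u$ be the column of this triple closest to $v$ in the tree. Closing the path from $u$ to $v$ with the class of $s$ gives a sum of constant sign. Since $u$ is a maximizer at $x$ for some row of the class, this sign says that the term $u$ exceeds the term $v$. This holds at $x$ for every row of the class, and at $\hat x$ for $s$. Uniqueness follows from Lemma 3 with $|\Sigma|=1$. ∎

### 3.2. Pairing the tight rows

A *transversal* of a family of pairs contains one row from each pair.

**Proposition 5.** *There is a graph $G$ on the rows, with $o(n^2)$ edges, such that the tight rows of almost every vertex have a perfect matching in $G$ all of whose transversals are regular.*

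*Proof.* Fix $M$ and $\delta>0$. Consider the positive vertices for which $D$ and $D'$ are $M$-regular $k$-sets. List these sets by class as $s=(s_1,\dots,s_k)$ and $r=(r_1,\dots,r_k)$. The *type* of a vertex records the classes, tails, heads and triples of these $2k$ rows. After discarding at most $\delta n^k$ vertices, every remaining type has $\Omega(n^k)$ vertices. Fix such a type. Constants may now depend on $M$ and $\delta$.

Let $p,h,g$ be the tail, head and third column of $s_i$. Sort the rows that occur as $s_i$ by $f_{hp}$. If $\tilde s$ precedes $s_i$, its term $h$ is below its term $p$, so Lemma 4 gives
$$x_p-x_h=f_{hp}(s_i),\qquad f_{gp}(s_i)\le x_p-x_g\le f_{gp}(\tilde s).$$
Thus, for any two columns $u,v$ of the triple, $f_{uv}$ is monotone on this list, and $x_v-x_u$ lies between its values at $s_i$ and at the predecessor of $s_i$. The same holds for each $r_l$. Discard the $O(n^{k-1})$ vertices in which some row has no predecessor.

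Choose a vertex of the type uniformly, and let $H$ denote entropy. Each of $s$ and $r$ determines the vertex, so both have entropy $k\log n-O(1)$. Consequently, all conditional mutual informations between disjoint subtuples of $s$ are $O(1)$.

Let $u,v$ be two columns of the triple of $r_l$. Let $E$ index the triples of $D$ on the path from $u$ to $v$. Summing along this path confines $x_v-x_u$ to an interval determined by $s_E$. If each $s_i$ with $i\in E$ moves one step in the direction that increases its summand, this interval is replaced by the adjacent one. So a given real lies in the interval for only $O(n^{k-1})$ tuples $s$.

The interval therefore contains, on average, $O(1)$ of the $n$ values of $f_{uv}$. Since $x_v-x_u$ determines $r_l$ up to two choices, $H(r_l\mid s_E)=O(1)$. For any two index sets,
$$H(r_l\mid s_{E\cap E'})\le H(r_l\mid s_E)+H(r_l\mid s_{E'})+I(s_{E\setminus E'};s_{E'\setminus E}\mid s_{E\cap E'}).$$
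The three paths between the columns of the triple of $r_l$ have at most one triple of $D$ in common. Hence $r_l$ is determined, up to $O(1)$ bits, by at most one $s_i$. Since $H(r)=k\log n-O(1)$, these indices $i$ exist and are distinct. After relabelling, $H(r_i\mid s_i)=O(1)$, and hence also $H(s_i\mid r_i)=O(1)$.

By Markov's inequality, $(s_i,r_i)$ lies with probability $1-o(1)$ in a fixed set of at most $n^{3/2}$ pairs. Moreover, every transversal has entropy $k\log n-O(1)$, so it lies in any given negligible family with probability $o(1)$. In particular, it is regular with probability $1-o(1)$.

Take the union of these sets of pairs over all types, and let $M\to\infty$ and $\delta\to0$ slowly enough. ∎

### 3.3. Describing the neighbourhood of a vertex with cubes

To *pivot out* a tight row is to follow the edge of $\mathcal P$ that leaves its facet.

**Theorem 6.** *Almost every vertex $X$ has the following properties, and is then called typical. Its tight rows are partitioned into $k$ pairs of twins. Each tight row $b$ has a positive column $g(b)\ne h(b)$. For every transversal $B$:*

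1. *$B$ is regular, with triples $\{p(b),h(b),g(b)\}$.*
2. *$F_B$ has $2^k$ vertices, one for each choice of heads in the sets $\{h(b),g(b)\}$, $b\in B$.*
3. *At each of these vertices, pivoting out the current twin of $b\in B$ changes the head of $b$, and no other head or tail. The entering row is the new twin of $b$. We call this operation flipping $b$. Flips commute.*

*Proof.* A *twin polygon* is a 2-face defined by $2k-2$ rows that have a perfect matching in $G$. The descending set of its lowest vertex is contained in these rows. So this set either has size different from $k$ or contains an edge of $G$. Such vertices are negligible, and hence there are $o(n^k)$ twin polygons.

A linear form changes sign at most twice around a polygon. We can therefore cut each twin polygon into $O(1)$ arcs of positive vertices, omitting $O(1)$ vertices, so that along each arc:

- the tails and heads of the $2k-2$ fixed rows are constant;
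- every ratio $X_u/X_v$ is monotone.

On an arc, the fixed rows form a forest with three components, each of which moves rigidly. Name them $U,P,V$ so that, along the arc, $U$ weakly rises and $V$ weakly falls relative to $P$.

Let $s$ be the additional row tight on an edge $YY'$, which is at least two edges away from both ends of the arc. If the tail of $s$ lay in $V$ at $Y$ or $Y'$, it would still be a maximizer at the vertex before $Y$. There $s$ is not tight, which contradicts Lemma 2. The symmetric argument excludes $U$. So the tail lies in $P$, and is the same column at $Y$ and $Y'$. The two neighbouring rows also have their tails in $P$.

Suppose that the head of $s$ lies in $U$ at both $Y$ and $Y'$. Then only $V$ moves relative to $P$, and it falls strictly. The other additional row tight at $Y$ has its head in $V$, so it is violated at $Y'$. A head in $V$ at both ends is excluded symmetrically. Thus the head of $s$ changes along the edge.

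Call a vertex *good* if it satisfies Prop. 5 and lies at least three edges away from the ends of an arc, on every twin polygon through it. Almost all vertices are good. At a good vertex, pivoting out a row changes the head of its partner in any perfect matching in $G$, and changes no other head or tail. So this matching is unique, and we take its edges as the pairs of twins.

Let $X$ be such that all vertices within distance $k+5$ are good. Almost every vertex has this property, since degrees are bounded. If pivoting out the twin of $b$ brings in $q$, then the reverse pivot changes the head of $b$. So $q$ is the new twin of $b$, and the other pairs persist by uniqueness of the matching. Let $g(b)$ be the new head of $b$. Lemma 4 now gives (1).

For $b\in B$, let $\ell_b$ be the linear form that compares its two lifted positive terms $h(b)$ and $g(b)$. Flipping $b$ changes the sign of $\ell_b$ only. Along a 2-face of $F_B$, two flips alternate. Each of the two forms changes sign an even number of times, and at most twice, so this face is a quadrilateral.

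The flips are therefore commuting involutions. The orbit of $X$ has $2^k$ vertices and is closed under adjacency in $F_B$, so it is the whole vertex set of $F_B$. ∎

**Lemma 7.** *Let $X$ be typical, $B$ a transversal, and $J$ a set of pairs.*

1. *There is a point $x^J\in\mathcal C$ at which the rows of the pairs in $J$ have the same maximizers as at $X$, and the other rows of $B$ have their triples as maximizers. These rows form a spanning tree.*
2. *Let $\{b,b'\}\in J$, with $b\in B$. Deleting both rows leaves three components*
$$P\ni p(b),p(b'),\qquad U\ni h(b),g(b'),\qquad V\ni g(b),h(b').$$
*Move these components rigidly, and let $\alpha,\beta$ be the offsets of $U,V$ relative to $P$. Each $r\in\{b,b'\}$ has an apex $(\alpha_r,\beta_r)$ at which its triple is tied. The row $r$ holds exactly when $\alpha\ge\alpha_r$ or $\beta\ge\beta_r$.*
3. *Suppose that a pair $\{\tilde b,\tilde b'\}$ at another typical vertex leaves the same forest, with the same names $P,U,V$. If $\alpha_b<\alpha_{\tilde b}$, then*
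$$\alpha_b<\alpha_{b'}\le\alpha_{\tilde b}<\alpha_{\tilde b'},\qquad \beta_b>\beta_{b'}\ge\beta_{\tilde b}>\beta_{\tilde b'}.$$

*Proof.* (1) Flip the rows of $B$ outside $J$ in all possible ways. Their forms $\ell_b$ take every sign pattern, so they all vanish at some convex combination of these vertices. The valuation of this combination has the stated maximizers. Acyclicity and a count of edges give the spanning tree.

(2) Apply the same construction after flipping $b$. The resulting point differs from $x^J$ by a vector $\delta$ that is constant on the three components and satisfies $\delta_{g(b)}>\delta_{p(b)}>\delta_{h(b)}$. So these three columns lie in different components, and each carries the largest term of $b$ in its component. The same holds for $b'$, using the transversal in which $b'$ replaces $b$.

The tail $p(b')$ is not in the component of $g(b)$, since otherwise $b'$ would be violated at $x^J+\delta$. Likewise, $p(b)$ is not in the component of $g(b')$. If $p(b')$ were in the component of $h(b)$, then $p(b)$ would be in that of $h(b')$, and the two arcs would create a cycle. So the two tails lie in the same component, and (2) follows.

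(3) The point $x^J$ has coordinates $(\alpha_b,\beta_{b'})$, with $\alpha_b<\alpha_{b'}$ and $\beta_{b'}<\beta_b$. It satisfies $\tilde b$, so $\beta_{b'}\ge\beta_{\tilde b}$. The point $(\alpha_{\tilde b},\beta_{\tilde b'})$ satisfies $b'$, so $\alpha_{\tilde b}\ge\alpha_{b'}$. ∎

## 4. The tropical upper bound in even dimension

In this section, constants implied by $O(\cdot)$ are absolute.

### 4.1. Counting rigid sets

A *control* is an inequality $x_w\le x_p+\theta$. Fix a root column $o$ and $2i$ controls. Assume that their constants $\theta$, together with the $a_{rj}$, are linearly independent over $\mathbb Q$.

A set $S$ of $m=k-i$ rows is *rigid* if there is a finite point $y$, with $y_o=0$, such that:

- the controls hold with equality at $y$;
- each row of $S$ has exactly three maximizers at $y$: a negative one, its *parent*, and two positive ones, its *children*;
- the arcs from parents to children, together with the arcs $p\to w$ of the controls, form a spanning tree directed away from $o$.

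The point $y$ need not lie in $\mathcal C$. By genericity, no row outside $S$ has two equal terms at $y$.

**Proposition 8.** *There is an absolute constant $c>0$ such that, for $k$ large, $i\le k/20$, and $n$ large in terms of $k$, there are at most $e^{-ck}\binom nm$ rigid sets.*

*Proof.* For a set $T$ of rows, let $\Gamma(T)$ be the set of finite $x$ with $x_o=0$ that satisfy the controls and the *reverse* of every row of $T$. It is closed, and stable under maximum.

If $S$ is rigid, then $y$ is the greatest element of $\Gamma(S)$. Indeed, let $x\in\Gamma(S)$, and suppose that a child of $s\in S$ maximizes $x-y$. The largest negative term of $s$ must increase at least as much, so the parent of $s$ also maximizes $x-y$. The same holds along controls. Climbing to $o$ gives $x\le y$.

Let $A$ consist of $o$, the parents of the rows of $S$, and the columns occurring in controls. Then $|A|\le1.2k$. For a row $q\notin S$, let $\psi(q)$ be its largest negative term at $y$ among the columns of $A$. Let $W(q)$ be the set of its positive columns whose terms exceed $\psi(q)$. Given $A'\supset A$, call $q$ *free for $A'$* if $W(q)\cap A'=\emptyset$. Let $L$ be a large absolute constant, fixed in Case 1.

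*Case 1: some $A'\supset A$ with $|A'|\le1.5k$ has fewer than $2n/L$ free rows.* Keep only the columns of $A'$, and delete the negative terms outside $A$. In this truncated system, at the point $y$:

- the tight rows form the set $S_1$ of rows of $S$ having a child in $A'$;
- the violated rows are the free rows and the rows of $S\setminus S_1$, at most $3n/L$ in all.

The greatest-element argument shows that $(A,A',S_1)$ determines $y$ on $A'$, and hence determines the violated rows.

Fix $A$ and $A'$. Put each row into a set $R$ independently, with probability $\pi=Lk/n$. With probability at least $\pi^{|S_1|}e^{-4k}$, the set $R$ contains $S_1$ and no violated row.

In that event, $y$ lifts to a point of the lift of the truncated rows of $R$, at which exactly the rows of $S_1$ are tight. To see this, choose positive leading coefficients from the root downwards so that each row of $S_1$ balances. Then solve exactly for one child of each row. The leading part of this linear system is triangular, so the solution has the chosen leading coefficients.

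Thus distinct sets $S_1$ give distinct faces of a polytope of dimension at most $1.5k$, defined by at most $|R|+d$ inequalities. By the upper bound theorem, the expected number of faces is at most
$$2^{d+1}\,\mathbb E\sum_{j\le0.75k}\binom{|R|+d}{j}\le2^{d+1}L^{0.75k}\,\mathbb E(1+1/L)^{|R|+d}\le2^{O(k)}L^{0.75k}.$$
Hence $\sum_{S_1}\pi^{|S_1|}\le2^{O(k)}L^{0.75k}$. Each $S_1$ extends to $S$ in at most
$$\frac{(3n/L)^{m-|S_1|}}{(m-|S_1|)!}\le\pi^{|S_1|-m}e^{3k}$$
ways. Summing also over $A$ and $A'$, Case 1 contains at most $2^{O(k)}L^{0.75k-m}(n/k)^m$ sets. Since $m\ge0.95k$, we can fix $L$ so that this is at most $2^{-k}\binom nm$.

*Case 2: every such $A'$ has at least $2n/L$ free rows.* We add free rows to $S$ and show that they can be recognized afterwards.

At a given point, the *bid* of a row $r$ on a positive column $j$ is its largest negative term minus $a_{rj}$. Only columns other than $o$ and the heads $w$ of controls receive bids, and ties are broken by a fixed order of the rows. At $y$, the lowest bid within $S$ on a column $j$ equals $y_j$, and is made by the row having $j$ as a child.

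Call $s\in S$ a *hub* if, at $y$, it makes one of the two lowest bids within $S$ on more than 100 columns. There are at most $2d/100$ hubs, so they have at most $0.1k$ children.

Fix $K_1$ with $0.99^{K_1}\le1/(2L)$. Choosing each column with probability $1/100$ shows that there is a set $A_0$ of at most $0.1k$ columns which meets $W(q)$ for all but $n/L$ of the rows with $|W(q)|>K_1$.

Let $\ell\le0.1k/K_1$. Choose distinct rows $q_1,\dots,q_\ell$ successively, with $|W(q_j)|\le K_1$. We require $W(q_j)$ to avoid $A$, $A_0$, the children of hubs, and all earlier sets $W(q_{j'})$. These excluded columns number at most $1.5k$, so there are at least $n/L-\ell$ choices at each step. Put $Q=\{q_1,\dots,q_\ell\}$, $T=S\cup Q$ and $W=\bigcup_jW(q_j)$.

Lowering the coordinates of $y$ in $W$ far enough gives a point of $\Gamma(T)$. So $\Gamma(T)$ has a greatest element $y'\le y$, which agrees with $y$ outside $W$. This point depends only on $T$.

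At $y'$, the rows of $S$ make the same bids as at $y$. A row $q\in Q$ bids more than $y_j$ on every $j\notin W(q)$. Say that a row *wins* a column if its bid is the lowest in $T$. Let $\Delta$ be the set of rows of $T$ that do not win exactly two columns. Then $|\Delta|\le(K_1+1)\ell$.

A row $q\in Q\setminus\Delta$ wins some column $j\in W(q)$. Since the sets $W(q)$ are disjoint, the second lowest bid on $j$ is made by the row $s\in S$ having $j$ as a child. This row belongs to $\Delta$. It is not a hub, so it makes one of the two lowest bids within $T$ on at most 100 columns.

Consequently, $Q$ is contained in a set determined by $T$: take $\Delta$, together with the winners of those columns, for every row of $\Delta$ having at most 100 such columns. This set has at most $K_2\ell$ elements, where $K_2=101(K_1+1)$. If $N_2$ is the number of rigid sets in Case 2, then
$$N_2\,\frac{(n/L-\ell)^\ell}{\ell!}\le2^{K_2\ell}\binom n{m+\ell}\le2^{K_2\ell}\Big(\frac nm\Big)^{\ell}\binom nm .$$
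Taking $\ell=\lfloor c'k\rfloor$, for a small enough absolute constant $c'$, gives $N_2\le2^{-\ell}\binom nm$. ∎

### 4.2. Counting vertices according to their conflicts

At a typical extreme vertex, a pair $\{b,b'\}$ is *in conflict* if $g(b)\ne h(b')$ or $g(b')\ne h(b)$.

Suppose that $g(b)\neq h(b')$. Apply Lemma 7 with $J$ the set of all pairs. Both columns lie in the component $V$, and $h(b')$ is the only column of $V$ that is not the head of a row inside $V$. So $g(b)$ is the head of a row from another pair, and flipping $b$ leads to a non-extreme vertex.

**Proposition 9.** *At most $(2^{-\lfloor\nu/96\rfloor}+o(1))\binom nk$ typical extreme vertices have $\nu$ or more pairs in conflict.*

*Proof.* In each pair in conflict, choose a row $b$ as above, and draw an arc to the pair containing the row with head $g(b)$. Out-degrees are at most one, so this graph is 3-colourable. Hence there are at least $\nu/3$ pairs in conflict with no arcs between them.

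Put $q=\lfloor\nu/96\rfloor$, and flip the chosen rows in any $q$ of these pairs. There are at least $\binom{32q}q\ge32^q$ ways to do so. At the resulting vertex, each flipped row shares its head with another row. Only $2q$ rows have new heads, so at most $4q$ rows share a head.

The original vertex is recovered from the new one and the set of flipped rows, since Th. 6(3) identifies their twins. So each vertex of $\mathcal P$ is obtained at most $16^q$ times. ∎

**Proposition 10.** *There is an absolute constant $c>0$ such that, for $k$ large and $1\le\nu\le k/20$, at most $(d\,e^{-ck/\nu^2}+o(1))\binom nk$ typical extreme vertices have at most $\nu$ pairs in conflict.*

*Proof.* Let there be $\rho\binom nk$ such vertices. We may assume that $\rho$ is bounded away from zero. An *object* is one of these vertices together with a transversal $B$. There are $\Omega=2^k\rho\binom nk$ objects. By Th. 6, an object is determined by $B$ and the heads of its rows.

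We shall replace the pairs in conflict by controls taken from a short fixed list, and then apply Prop. 8.

*Lines.* The *line* of an object at $b\in B$ records $B\setminus\{b\}$, the triples and heads of these rows, and $(p(b),h(b),g(b))$. By Lemma 3, the triples of $B\setminus\{b\}$ are determined by these rows, the triple of $b$, and the sizes of the three components. So the number $\Lambda$ of lines satisfies
$$\Lambda\le2^kd^5\binom n{k-1},\qquad \Lambda n\le d^6\Omega/\rho .$$

*Twins.* Let $b\in B$ have twin $b'$, and let $u,v$ be two columns of the triple of $b'$. Their *window* is the open interval between $\hat x(B)_v-\hat x(B)_u$ and $f_{uv}(b')$. Its *weight* is the number of rows $r$ for which $f_{uv}(r)$ lies in it.

Apply Lemma 7 with $J$ reduced to this pair. The ends of the window are the values of $x_v-x_u$ at the apexes of $b$ and $b'$. By Lemma 7(3), distinct objects with the same line at $b$ have disjoint windows for given $u,v$. So the total weight of all windows is at most $d^2\Lambda n$. Hence at least $3\Omega/4$ objects are *narrow*, meaning that all their windows have weight at most $K:=4d^8/\rho$.

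Let $b_0\in B$ be another row. Its triple lies in one of the components $P,U,V$ associated with $b$. Choose $u$ and $v$ in the other two. The path from $u$ to $v$ avoids $b_0$, so the line at $b_0$ determines $\hat x(B)_v-\hat x(B)_u$. For narrow objects, this line therefore leaves at most $d^2(2K+2)$ possibilities for the twin of $b$.

*Rounding.* Let $\eta>0$. For each pair of columns $u,v$, choose at most $2/\eta$ generic thresholds that cut the values of $f_{uv}$ into groups of at most $\eta n$. One threshold lies below all the values.

Given an object, let $J$ be its set of pairs in conflict. For each row $e$ in these pairs, the difference $z_e=x^J_{h(e)}-x^J_{p(e)}$ equals $f_{p(e)h(e)}(e)$. Round each $z_e$ down to a threshold, keeping the other differences along the tree of $x^J$ unchanged. The object *fails* if some row of $B$ outside $J$ no longer has exactly its triple as maximizers.

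Round the pairs one at a time, in order of the heads of their rows in $B$. A failure first occurs at some pair $\{b,b'\}$, with $b\in B$. At that step, the difference $\phi$ between the tail term of a row outside $J$ and one of its terms outside its triple becomes nonpositive. This difference is a constant plus a signed sum of the $z_e$ along a path. By Lemma 7(2), if both $z_b$ and $z_{b'}$ occur in it, they have opposite signs.

Group the narrow failing objects by the following data:

- the line at $b$;
- the other pairs of $J$, with their tails and heads;
- the tail and head of $b'$;
- the row and column defining $\phi$.

By the previous step, there are at most $\Lambda(dK)^{O(\nu)}$ groups. Within a group, with the earlier pairs already rounded, $\phi$ is a fixed function of $(z_b,z_{b'})$. By Lemma 7(3), the objects of the group are ordered with $z_b$ strictly increasing and $z_{b'}$ strictly decreasing.

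Suppose that $\phi$ is nondecreasing in $z_b$ and nonincreasing in $z_{b'}$, the other case being symmetric. Before rounding this pair, $\phi>0$ at the first object of the group. If a later object had $z_b$ beyond the next threshold, its rounded $z_b$ would be larger, and its rounded $z_{b'}$ smaller, than the unrounded values of the first object. Then $\phi$ would stay positive, a contradiction. So a group has at most $\eta n$ objects.

We can therefore choose $\eta=(\rho/d)^{O(\nu)}$ so that at most $\Omega/4$ narrow objects fail.

*Conclusion.* Take an object that does not fail, and put $i=|J|$. In a pair without conflict, the two positive columns of the triple are the two heads of the pair. So the tree of $x^J$ has distinct heads, and is directed away from a root. The $k-i$ rows of $B$ outside $J$ are therefore rigid for the $2i$ controls given by the rounded differences.

There are $(d/\eta)^{O(\nu)}$ possible choices of root and controls. By Prop. 8,
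$$\frac\Omega2\le2^k\sum_{i\le\nu}(d/\eta)^{O(\nu)}e^{-ck}\binom n{k-i}\binom ni .$$
Since $\binom n{k-i}\binom ni\sim\binom ki\binom nk$, this gives $\rho\le e^{-ck}(d/\rho)^{O(\nu^2)}$. The proposition follows, with a smaller $c$. ∎

### 4.3. The main theorem

**Theorem 11.** *There are absolute constants $c,C>0$ such that, for every odd $d\ge5$,*
$$\kappa_d<1\qquad\text{and}\qquad e^{-d/2}\le\kappa_d\le C\exp(-c\,d^{1/3}).$$

*Proof.* The lower bound is (1). For large $k$, the upper bound follows from Lemmas 1 and 2, Th. 6, and Props. 9 and 10 with $\nu=\lceil k^{1/3}\rceil$. Small values of $k$ are absorbed by $C$.

Suppose that $\kappa_d=1$. Along a sequence of generic systems, there are then $(1-o(1))\binom nk$ extreme vertices, so almost all vertices are extreme. A vertex with a conflict has a non-extreme neighbour, so almost all vertices have no conflict.

For almost every vertex, $D(X)$ is a $k$-set containing no edge of $G$, and is thus a transversal. Since $D$ is injective, Lemma 7(1) with $J=\emptyset$ shows that almost every $k$-set $S$ has the following property:

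$(*)$ $\hat x(S)\in\mathcal C$, and no column is positive in two of its triples.

So, for $n$ large, there are arbitrarily large sets of rows all of whose $k$-subsets satisfy $(*)$. By repeated use of the Erdős–Szekeres theorem, such a set contains rows $r_1,\dots,r_{2k-1}$ that have the same positive columns and along which every $f_{uv}$ is monotone. Number the columns so that $f_{vu}$ increases whenever $u<v$. At any point, the maximizers of an earlier row are then at most those of a later row.

Take $S=\{r_1,r_3,\dots,r_{2k-1}\}$. Its triples must be $\{1,2,3\},\{3,4,5\},\dots$. At $\hat x(S)$, the only maximizer of $r_2$ is therefore column 3, which is positive because $\hat x(S)\in\mathcal C$. So column 3 is positive in two triples, contradicting $(*)$. ∎

*Remaining questions.* For odd $d$, the true decay of $\kappa_d$ lies between $\exp(-\Theta(d))$ and $\exp(-\Theta(d^{1/3}))$. Prop. 8 already has the exponential rate, and the loss comes from rounding the conflicts. For even $d$, one tight row is left without a twin, and our argument does not control it. Finally, the estimates require $n$ to be large in terms of $d$, so they say nothing about the regime in which $n$ is proportional to $d$.

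## References

- [ABGJ15] X. Allamigeon, P. Benchimol, S. Gaubert, M. Joswig. Tropicalizing the simplex algorithm. *SIAM J. Discrete Math.* 29, 2015.
- [AFT99] G. Agnarsson, S. Felsner, W. T. Trotter. The maximum number of edges in a graph of bounded dimension, with applications to ring theory. *Discrete Math.* 201, 1999.
- [AGG10] X. Allamigeon, S. Gaubert, É. Goubault. The tropical double description method. *STACS 2010*, 47–58. arXiv:1001.4119.
- [AGK11] X. Allamigeon, S. Gaubert, R. D. Katz. The number of extreme points of tropical polyhedra. *J. Combin. Theory Ser. A* 118, 2011. arXiv:0906.3492.
- [CS89] K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
- [FGLNP12] J. Fox, M. Gromov, V. Lafforgue, A. Naor, J. Pach. Overlap properties of geometric expanders. *J. Reine Angew. Math.* 671, 2012.
- [GK07] S. Gaubert, R. D. Katz. The Minkowski theorem for max-plus convex sets. *Linear Algebra Appl.* 421, 2007.
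- [JL20] M. Joswig, G. Loho. Monomial tropical cones for multicriteria optimization. *SIAM J. Discrete Math.* 34, 2020. arXiv:1707.09305.
- [McM70] P. McMullen. The maximum numbers of faces of a convex polytope. *Mathematika* 17, 1970.
- [Pos09] A. Postnikov. Permutohedra, associahedra, and beyond. *Int. Math. Res. Not.*, 2009.
- [Sei95] R. Seidel. The upper bound theorem for polytopes: an easy proof of its asymptotic version. *Comput. Geom.* 5, 1995.
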